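\documentclass[12pt]{elsart}
\usepackage{amsmath,amsfonts}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\lf}{\operatorname{left}}
\newcommand{\rt}{\operatorname{right}}
\newcommand{\vl}{\operatorname{vol}}
\begin{document}

\begin{frontmatter}
\title{Using random spanning trees to find the ground state of a disordered surface in linear expected time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The ground state of the solid-on-solid model on a disordered substrate is the solution of a convex network-flow problem. On a square lattice with $N$ sites, the method of Blasum, Hochst\"attler, Moll and Rieger finds it in time $O(N^2)$, and the fastest flow algorithms known today give $N\log^{O(1)}N$. We describe a deterministic pivoting algorithm which is exact for every substrate. On the standard random substrate, with independent uniform offsets, its expected running time is $O(N)$, which is optimal. The proof bounds the number of pivots by path lengths in a uniform spanning tree.
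\end{abstract}
\end{frontmatter}

\section{Introduction}

Much of the numerical knowledge about disordered systems at zero temperature comes from exact algorithms of combinatorial optimization. These algorithms are usually analysed in the worst case, although the instances that physicists solve are drawn from a known distribution. For one standard model we show that this distribution permits a linear running time.

In the {\em solid-on-solid (SOS) model on a disordered substrate} \cite{TD,TS}, every site $i$ of a graph $G=(V,E)$ carries an offset $d_i\in[-\frac12,\frac12]$ and a height $h_i=n_i+d_i$ with $n_i\in\mathbb Z$. A ground state is a minimizer of
\begin{equation}
H(n)=\sum_{(ij)\in E}(h_i-h_j)^2,\qquad n\in\mathbb Z^V. \label{eq:sos}
\end{equation}
In the standard version $G$ is a square lattice and the offsets are independent and uniformly distributed. The height fluctuations are predicted to grow only like a power of the logarithm of the distance. Numerical studies such as \cite{RB,ZMS} therefore need many samples of large lattices.

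Blasum, Hochst\"attler, Moll and Rieger \cite{BHMR} wrote (\ref{eq:sos}) for planar $G$ as a convex circulation problem in the dual graph and proved that $|E|$ shortest-path computations solve it. With the shortest-path algorithm of \cite{HKRS} this gives $O(N^2)$ operations for $N$ sites. The problem is also a closest vector problem in the cut lattice of $G$, and in this form it is treated in \cite{MGC,MPSV}.

Flow algorithms have since become much faster. For polynomially bounded integer data, minimum-cost flows can be found in time $N^{4/3}\log^{O(1)}N$ in planar networks with unit capacities \cite{KS}, and in expected time $N\log^{O(1)}N$ in all planar networks \cite{Dong}. For general networks the bound $|E|^{1+o(1)}$ of \cite{Chen} has recently been lowered to expected time $|E|\log^{O(1)}|E|$ \cite{Wice}. Together with scaling for convex costs \cite{HS}, these results solve (\ref{eq:sos}) on the square lattice in expected time $N\log^{O(1)}N$ if the offsets have $O(\log N)$ bits. To our knowledge this is also the best bound so far for random offsets. We remove all logarithmic factors from it.

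\begin{thm}\label{thm:main}
Let $G$ be the $L\times L$ square lattice with free boundary, and let $N=L^2$. There is a deterministic algorithm, using only additions, subtractions and comparisons of real numbers, with the following properties.
\begin{itemize}
\item[(a)] For all offsets it finds a ground state in $O(N^{7/4}\log N)$ operations.
\item[(b)] If the offsets are independent and uniform on $[-\frac12,\frac12]$, the expected number of operations is $O(N)$. The number of operations is also $O(N)$ with probability tending to one.
\end{itemize}
\end{thm}

Part (b) is our main result. It is optimal, since the output consists of $N$ numbers. The expected bound also holds on a word RAM for offsets with $O(\log N)$ bits (Corollary \ref{cor:bits}). Part (a) improves on \cite{BHMR} for the square lattice, but not on the worst-case bounds of \cite{Dong,Wice}.

Several ingredients are borrowed. We solve two halves of the lattice and then repair the solution along the seam, as Lipton and Tarjan did for planar matchings \cite{LT}. The repair is a form of the uppermost-path method \cite{FF}, implemented with a primal and a dual spanning tree as in \cite{Klein,BK,Erickson}. Our bases correspond to the parallelotopes, one for each spanning tree, into which de Jong and Shokrieh \cite[Theorem 7.5]{dJS} divide the Voronoi cell of a flow lattice; a similar decomposition is due to An, Baker, Kuperberg and Shokrieh \cite{ABKS}. Counting the cells met by a random segment is a familiar way to analyse pivoting \cite{Borgwardt,BD}. What we add is a bound on the number of pivots in terms of path lengths in a uniform spanning tree. Combined with the escape exponent $3/4$ of loop-erased random walk \cite{Kenyon,Masson}, it shows that two solved boxes can be glued in {\em sublinear} expected time.

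Section \ref{sec:reduction} reduces the insertion of an edge to a flow problem with one parameter. Section \ref{sec:algorithm} gives the algorithm and proves part (a), and Section \ref{sec:random} proves part (b).

\section{Reduction to a parametric flow problem}\label{sec:reduction}

Let $G=(V,E)$ be a connected plane graph with outer face $o$. Each edge has two orientations, called {\em darts}. The reverse of a dart $a$ is $\bar a$, and the faces on its two sides are $\lf(a)$ and $\rt(a)$. A {\em flow} is a real function $f$ on darts with $f(\bar a)=-f(a)$, and $\dv f(i)$ is the sum of $f$ over the darts leaving $i$. For $a=(i\to j)$ put $\nabla n(a)=n_i-n_j$, and let $\Delta=\dv\nabla$ be the Laplacian. Scalar products of flows are sums over edges. Thus $\langle\nabla n,f\rangle=\langle n,\dv f\rangle$ and $H(n)=\|\nabla h\|^2$.

The following is the reduced-cost criterion of \cite{BHMR}, written in the primal graph.

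\begin{lem}\label{lem:opt}
Let $n\in\mathbb Z^V$ and $h=n+d$. Suppose that a flow $f$ satisfies $|f|\le\frac12$ and $\dv f=-\Delta h$. Then for all $m\in\mathbb Z^V$
\begin{equation}
H(n+m)-H(n)\ge\sum_{e\in E}\bigl(|\nabla m(e)|^2-|\nabla m(e)|\bigr). \label{eq:gap}
\end{equation}
Every summand is nonnegative, so $n$ is a ground state.
\end{lem}

\begin{pf}
The left side equals $\|\nabla m\|^2+2\langle m,\Delta h\rangle=\|\nabla m\|^2-2\langle\nabla m,f\rangle$. \qed
\end{pf}

If $T$ is a spanning tree of $G$, the edges outside $T$ form a spanning tree of the dual graph, which we root at $o$. An inner face $p$ {\em drains through} the edges of its dual path to $o$. The first of these edges, oriented so that $p$ lies on its left, is the {\em outlet} $a_p$ of $p$. The parent of $p$ is then $\rt(a_p)$, and every edge outside $T$ carries exactly one outlet.

\begin{defn}
A {\em basis} $(T,n,f)$ consists of a spanning tree $T$, a vector $n\in\mathbb Z^V$ and a flow $f$ such that $|f|\le\frac12$ and $f(a_p)=\frac12$ for every inner face $p$. Its {\em load} is the vector $\dv(\nabla n+f)$. The basis is {\em optimal} if its load is $-\Delta d$.
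\end{defn}

By Lemma \ref{lem:opt} an optimal basis gives a ground state. We build optimal bases by adding one dart $e=(u\to v)$ at a time. Write $\chi={\bf 1}_u-{\bf 1}_v$. Adding $e$ changes the required load $-\Delta d$ by $-(d_u-d_v)\chi$. Two cases occur.

{\em Joining two components.} Suppose that $e$ connects two graphs with optimal bases, each lying in the outer face of the other. Add an integer constant to $n$ on one of them so that $|h_u-h_v|\le\frac12$. Join the two trees by $e$ and set $f(e)=-(h_u-h_v)$. The outlets do not change, and $(\nabla n+f)(e)=-(d_u-d_v)$. The new basis is therefore optimal.

{\em Closing a face.} Suppose that $e$ is drawn in the outer face of a graph with an optimal basis and creates an inner face on its left. Keep $T$ and $n$, and set $f(e)=\frac12$. Then $e$ is the outlet of the new face and the other outlets do not change. We obtain a basis of the new graph with load
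\begin{equation}
-\Delta d+\delta\chi,\qquad \delta=h_u-h_v+\tfrac12, \label{eq:delta}
\end{equation}
where $\Delta$ is the new Laplacian. It remains to move the load along a segment in the direction $\mp\chi$ until the second term has vanished.

\section{Algorithm and complexity}\label{sec:algorithm}

Let $u,v$ be adjacent vertices on the outer face, and let $\delta\ge0$. The procedure push$(u,v,\delta)$ adds $\delta({\bf 1}_u-{\bf 1}_v)$ to the load of a basis. It increases $f$ along the path $P$ from $u$ to $v$ in $T$. If a dart $a\in P$ has reached $f(a)=\frac12$ before the whole amount is sent, the procedure performs one of two {\em pivots} and continues in the new tree.

{\em Type I: $p=\lf(a)$ is an inner face.} The edge of $a_p$ enters $T$. The dart $a$ leaves $T$ and becomes the outlet of $p$.

{\em Type II: $\lf(a)=o$.} Let $\rt(a)=q_1,\dots,q_k,q_{k+1}=o$ be the dual path to the root, where $k=0$ if $\rt(a)=o$. Put $a_0=a$ and $a_j=a_{q_j}$ for $1\le j\le k$. Raise $n$ by one on the component $U$ of $T-a$ that contains $u$, and set $f(a_j)=-\frac12$ for $0\le j\le k$. Replace the edge of $a_0$ in $T$ by the edge of $a_k$.

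\begin{lem}\label{lem:push}
Every pivot produces a basis with the same load. No two pivots of one call of push$(u,v,\delta)$ start from the same pair $(T,n_u-n_v)$. If $G$ has $F$ inner faces, the call makes at most $(\delta+2)(F+1)$ pivots.
\end{lem}

\begin{pf}
Draw a fixed auxiliary dart from $v$ to $u$ in the outer face. It splits $o$ into a left part $o_L$ and a right part $o_R$, and it closes $P$ to a simple cycle. Dual tree paths do not cross $P$. Hence the inner faces on the left of this cycle are exactly those whose dual path ends in $o_L$. Call them {\em left faces}.

In a pivot of type I, the face $p$ and its descendants are left faces, whereas the right side of $a$ lies on the right of the cycle. Making $\rt(a)$ the parent of $p$ therefore creates no dual cycle, and we get a basis. Afterwards the dual paths of $p$ and its descendants end in $o_R$, and all other dual paths are unchanged. So the number of left faces decreases.

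In a pivot of type II, the edges of $a_0,\dots,a_k$ form the fundamental cycle of $a$ in the dual tree. This is the cut between $U$ and $V\setminus U$. The dual cycle crosses every $a_j$ from left to right, so all the $a_j$ leave $U$. Thus $\nabla n(a_j)$ grows by one while $f(a_j)$ drops from $\frac12$ to $-\frac12$, and $\nabla n+f$ is unchanged. The new outlet of $q_j$ is $\bar a_{j-1}$, and $f(\bar a_{j-1})=\frac12$ as required. Moreover $n_u-n_v$ grows by one.

This proves the first two claims, and it shows that at most $F$ pivots of type I occur in a row. On the dart $e=(u\to v)$ the quantity $n_u-n_v+f(e)$ grows by at most $\delta$ during the call. Since $|f(e)|\le\frac12$, there are at most $\delta+1$ pivots of type II. \qed
\end{pf}

A {\em box} is a rectangular part of the square lattice. We split a box with $M\ge2$ sites by halving a longest side as evenly as possible. Each half has between $M/3$ and $2M/3$ sites. Starting from a square, the ratio of the side lengths never exceeds $3$.

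The two halves are connected by edges $e_0,\dots,e_s$, numbered consecutively along the seam, where $s<\sqrt M$. Let $G_i$ consist of the two halves and $e_0,\dots,e_i$. For $i\ge1$ the edge $e_i$ closes a unit square $p_i$. We orient it as $e_i=(u_i\to v_i)$ with $p_i$ on its left. The vertices $u_i,v_i$ lie on the outer faces of both $G_{i-1}$ and $G_i$, and the other three sides of $p_i$ join them in $G_{i-1}$.

\begin{tabbing}
ww\=ww\=ww\=ww\=\kill
{\bf procedure} solve$(B)$\\
{\bf begin}\\
\>{\bf if} $B$ is a single site {\bf then} return the trivial basis\\
\>split $B$ and apply solve to both halves\\
\>join the two components by $e_0$\\
\>{\bf for} $i=1,\dots,s$\\
\>\>$X_i=h_{u_i}-h_{v_i}$, \ $\delta_i=X_i+\frac12$\\
\>\>close the face $p_i$ by $e_i$\\
\>\>{\bf if} $\delta_i>0$ {\bf then} push$(v_i,u_i,\delta_i)$ {\bf else} push$(u_i,v_i,-\delta_i)$\\
{\bf end}
\end{tabbing}

By (\ref{eq:delta}) and Lemma \ref{lem:push}, step $i$ ends with an optimal basis of $G_i$. The algorithm is therefore correct for all offsets, however ties are broken. We call the work done after the two recursive calls the {\em gluing} of $B$.

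\begin{lem}\label{lem:data}
In the gluing of a box with $M$ sites, every pivot and every addition of an edge can be carried out in $O(\log M)$ operations.
\end{lem}

\begin{pf}
We use dynamic trees \cite{ST,AHLT}. They support linking, cutting, changing the root, finding a parent or a root, and minimizing or adding a constant along a path. Each operation takes time logarithmic in the size of the trees involved. The structures of the two halves are reused, and all their trees have at most $M$ nodes.

One structure holds $T$, with the values $\frac12-f(a)$ and $\frac12-f(\bar a)$ on each edge. It finds the next pivot and increases $f$ along $P$. A second structure holds the rooted forest obtained by deleting $o$ from the dual tree, and every root remembers its outlet. The vector $n$ is not stored. Instead each edge of $T$ stores $\nabla n$, and each other edge stores $\nabla n+f$. On such an edge two parent queries tell which dart is an outlet, and this determines $f$ and $\nabla n$.

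A pivot of type I needs a cut and a link in each structure. A pivot of type II needs a cut and a link in $T$; in the dual forest it finds the root $q_k$ and makes $q_1$ the root. In both cases the stored numbers change only on the leaving and the entering edge.

To close $p_i$ we compute $X_i$ from $\nabla n$ on its other three sides and attach at most three roots to $p_i$. Joining two components is a single link, with $\nabla n(e_0)\in\{-1,0,1\}$. \qed
\end{pf}

At the very end, $n$ is recovered from $\nabla n$ by one traversal of $T$ in time $O(N)$. The running time is thus governed by the number of pivots.

\begin{lem}\label{lem:worst}
For all offsets, the gluing of a box with $M$ sites makes $O(M^{7/4})$ pivots.
\end{lem}

\begin{pf}
Let $H_i$ be the ground-state energy of $G_i$. Let $n$ and $n+m$ be the ground states found for $G_{i-1}$ and $G_i$. Then $k=m_{u_i}-m_{v_i}$ is the sum of three values $y_1,y_2,y_3$ of $\nabla m$ in $G_{i-1}$. From (\ref{eq:gap}) and $y^2-|y|\ge(y^2-1)/2$ we get
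\[
H_i-H_{i-1}\ge(X_i+k)^2+\frac{k^2}{6}-\frac32\ge\frac{X_i^2}{7}-\frac32 .
\]
Since $H_0\ge0$ and $H_s\le H(0)\le2M$, it follows that $\sum_iX_i^2=O(M)$. By the Cauchy--Schwarz inequality, $\sum_i|X_i|=O(M^{3/4})$. Now apply Lemma \ref{lem:push} with $F+1\le M$. \qed
\end{pf}

The boxes at depth $j$ of the recursion are disjoint and have at most $(2/3)^jN$ sites each. Summing $M^{7/4}\log M$ over all boxes proves Theorem \ref{thm:main}(a).

\section{Complexity on a random substrate}\label{sec:random}

From now on the offsets are independent and uniform on $[-\frac12,\frac12]$. We fix a box with $M$ sites and $s\ge1$, and show that its gluing has expected cost $O(M^{9/10})$. The letter $C$ denotes absolute constants.

Let $G$ be one of the graphs $G_i$, and let $\tau$ be its number of spanning trees. Fix an orientation of the edges. For a spanning tree $T$ and $y\in\mathbb R^T$, let $f^{T,y}$ be the flow that equals $y$ on $T$ and $\frac12$ on the outlets. The next lemma is the only place where the distribution of the offsets enters.

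\begin{lem}\label{lem:count}
For every spanning tree $T$ let $Q_T\subset\mathbb R^T$ be a Borel set. Let $Z$ be the number of pairs $(T,n)$, with $n\in\mathbb Z^V$ taken up to an additive constant, such that
\begin{equation}
-\Delta(n+d)=\dv f^{T,y}\quad\mbox{for some }y\in Q_T. \label{eq:cell}
\end{equation}
Then $\mathbb EZ=\tau^{-1}\sum_T\vl(Q_T)$.
\end{lem}

\begin{pf}
Fix a vertex $z$ and normalize $n_z=0$. Both sides of (\ref{eq:cell}) have coordinate sum zero, so we may drop the coordinate $z$. The right side is then an affine function of $y$. Its linear part is the reduced incidence matrix of $T$, which has determinant $\pm1$. The left side is minus the reduced Laplacian applied to $\xi=(n_i+d_i-d_z)_{i\ne z}$. By the matrix-tree theorem the reduced Laplacian has determinant $\tau$. So (\ref{eq:cell}) says that $\xi$ lies in a fixed set of volume $\vl(Q_T)/\tau$.

As $n$ varies, $\xi$ runs through a uniformly shifted copy of the integer lattice. The expected number of its points in a set is the volume of that set. \qed
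\end{pf}

Let $\lambda_i$ be the expected length of the path from $u_i$ to $v_i$ in a uniform spanning tree of $G_i$. Let $\nu_i$ be the number of pivots in step $i$.

\begin{lem}\label{lem:pivots}
For every $K>0$ we have $\mathbb E\bigl[\nu_i\,{\bf 1}\{|\delta_i|\le K\}\bigr]\le4K\lambda_i$.
\end{lem}

\begin{pf}
For a spanning tree $T$ of $G_i$, let $P_T$ be its path from $u_i$ to $v_i$ and let $\pi_T$ be the unit flow along $P_T$. Suppose that $|\delta_i|\le K$ and that a pivot starts from $(T,n,f)$. By (\ref{eq:delta}) the load is $-\Delta d+t\dv\pi_T$ with $|t|\le K$, and therefore
\[
-\Delta(n+d)=\dv(f-t\pi_T).
\]
Also $f=\pm\frac12$ on some edge $g\in P_T$. Hence (\ref{eq:cell}) holds if $Q_T$ is the union, over $g\in P_T$ and both signs, of the prisms
\begin{equation}
\bigl\{y\in[-\tfrac12,\tfrac12]^T:\ y_g=\pm\tfrac12\bigr\}+[-K,K]\,\pi_T. \label{eq:prism}
\end{equation}
Each prism has volume $2K$, because $|\pi_T(g)|=1$. Thus $\vl(Q_T)\le4K|P_T|$. By Lemma \ref{lem:push} different pivots give different pairs $(T,n)$, and Lemma \ref{lem:count} yields the claim. \qed
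\end{pf}

It remains to bound $\delta_i$ and $\lambda_i$. The inner faces of $G_i$ are unit squares, and we regard their set $A_i$ as a subset of $\mathbb Z^2$. Let $\Delta_i^*$ be the matrix indexed by $A_i$ with entries $4$ on the diagonal, $-1$ for adjacent squares and $0$ otherwise. It is the reduced Laplacian of the dual graph, so its determinant is the number of spanning trees of $G_i$. Put $\Gamma_i=(\Delta_i^*)^{-1}$, extended by zero outside $A_i$. Then $4\Gamma_i(p,q)$ is the expected number of visits to $q$ by a simple random walk from $p$ before it leaves $A_i$.

We use the following known facts, in which $B(q,r)$ is the Euclidean ball in $\mathbb Z^2$.
\begin{itemize}
\item[(F1)] (Wilson's algorithm \cite{Wilson}.) A uniform spanning tree of a rooted graph is obtained as follows. Take the vertices in any order, run a random walk from each until it hits the tree built so far, and add the loop-erasure of the walk.
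\item[(F2)] (\cite[Proposition 2.4]{BM}.) A walk from $q$ visits $q$ on average at most $C\log r$ times before leaving $B(q,r)$, for $r\ge2$. Hence $\Gamma_i(p,p)\le C\log M$. Moreover, the values on $B(q,2r)$ of a nonnegative function that is harmonic on $B(q,4r)$ differ by at most a factor $C$ (Harnack's inequality).
\item[(F3)] (Masson \cite{Masson}; see \cite[Corollary 3.4, Theorem 3.9, Lemma 3.12]{BM}.) For every $\beta<3/4$ there is a constant $C_\beta$ with the following property. Let $A\supset B(q,4r)$ be finite, and let $\gamma$ be the loop-erasure of a walk from $q$ stopped on leaving $A$. An independent walk from $q$ avoids $\gamma$, from time $1$ until it leaves $B(q,r)$, with probability at most $C_\beta r^{-\beta}$.
\end{itemize}
We fix $\beta=0.72$.

\begin{lem}\label{lem:tail}
For all $K>0$ and $1\le i\le s$ we have $\mathbb P(|X_i|>K)\le M^{C}e^{-K}$.
\end{lem}

\begin{pf}
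We work in $G_{i-1}$ and omit the indices. Solve $\Delta\zeta={\bf 1}_u-{\bf 1}_v$ and put $w=\nabla\zeta$. As $u$ and $v$ are joined by three edges, $\|w\|^2=\zeta_u-\zeta_v\le\sqrt3\,\|w\|$. Hence $\|w\|^2\le3$. For an optimal basis,
\[
X=\langle\Delta\zeta,h\rangle=-\langle\zeta,\dv f\rangle=-\langle w,f\rangle .
\]
Apply Lemma \ref{lem:count} to $Q_T=\{y\in[-\frac12,\frac12]^T:|\langle w,f^{T,y}\rangle|>K\}$. This gives
\[
\mathbb P(|X|>K)\le e^{-K}\sum_{\sigma=\pm1}\frac1\tau\sum_T\int_{[-1/2,1/2]^T}e^{\sigma\langle w,f^{T,y}\rangle}\,dy .
\]
An edge $g\in T$ contributes the factor $\int_{-1/2}^{1/2}e^{\sigma w(g)t}dt\le e^{w(g)^2/24}$, and the product of these factors is at most $e^{1/8}$. It is therefore enough to prove, for $\theta=\sigma w/2$, that
\begin{equation}
\frac1\tau\sum_T\ \prod_{p\in A}e^{\theta(a_p)}\le M^C. \label{eq:moment}
\end{equation}

By the matrix-tree theorem for directed graphs, applied to the dual graph, the sum over $T$ equals $\det W$. Here $W_{pp}=\sum_{\lf(a)=p}e^{\theta(a)}$, and $W_{pq}=-e^{\theta(a)}$ if a dart $a$ has $p$ on its left and the inner face $q$ on its right. All other entries are zero.

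A dual cycle of inner faces encloses neither $u$ nor $v$, since both lie on the outer face. The net flow of $\theta$ across such a cycle is therefore zero. Hence there is a function $\psi$ on $A$ with $\theta(a)=\psi(\rt(a))-\psi(\lf(a))$ whenever both faces are inner. Conjugation by the diagonal matrix $e^\psi$ turns $W$ into $\Delta^*+D$, where $D$ is diagonal with
\[
D_{pp}=\sum_{\lf(a)=p}\bigl(e^{\theta(a)}-1\bigr)=\sum_{\lf(a)=p}\bigl(e^{\theta(a)}-1-\theta(a)\bigr).
\]
The second equality holds because the gradient $\theta$ sums to zero around $p$. As $|\theta|\le1$, each term of the last sum lies between $0$ and $\theta(a)^2$. So $D\ge0$ and $\sum_pD_{pp}\le2\|\theta\|^2\le\frac32$. By (F2),
\[
\frac{\det W}{\tau}=\det\bigl(I+\Gamma^{1/2}D\Gamma^{1/2}\bigr)\le\exp\Bigl(\sum_pD_{pp}\Gamma(p,p)\Bigr)\le M^C ,
\]
which is (\ref{eq:moment}). \qed
\end{pf}

\begin{lem}\label{lem:paths}
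$\sum_{i=1}^s\lambda_i\le CM^{5/4-\beta/2}\sqrt{\log M}$.
\end{lem}

\begin{pf}
Let $T$ be a uniform spanning tree of $G_i$; its dual tree is uniform as well. If $e_i\in T$, the path from $u_i$ to $v_i$ has length one. Otherwise the path and $e_i$ form a cycle which encloses exactly the faces that drain through $e_i$. For $p\in A_i$ and a neighbour $q$ of $p$ in $\mathbb Z^2$, let $\mathcal E_i(p,q)$ be the event that $p$ drains through $e_i$ and $q$ does not. Here a square outside $A_i$ counts as not draining through $e_i$. Then
\begin{equation}
\lambda_i\le1+\sum_{p\in A_i}\sum_{q\sim p}\mathbb P(\mathcal E_i(p,q)). \label{eq:lambda}
\end{equation}

A walk from $p$ leaves $A_i$ across $e_i$ with probability $\omega_i(p)=\Gamma_i(p,p_i)$. By (F1) this is also the probability that $p$ drains through $e_i$. Let $\rho(p)$ be one plus the distance from $p$ to $\mathbb Z^2\setminus A_0$. We claim that
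\begin{equation}
\mathbb P(\mathcal E_i(p,q))\le C\rho(p)^{-\beta}\,\omega_i(p). \label{eq:arms}
\end{equation}
For $\rho(p)<20$ this follows from the bound $\omega_i(p)$. Otherwise put $r=\lfloor\rho(p)/10\rfloor$, so that $B(q,4r)\subset A_0$. Start Wilson's algorithm with $q$, which produces a path $\gamma$, and continue with $p$. On $\mathcal E_i(p,q)$ the walk from $p$ avoids $\gamma$ until it leaves $B(q,r)$, and it later leaves $A_i$ across $e_i$.

A walk from $q$ steps to $p$ with probability $\frac14$. By (F3), the first of these two events therefore has probability at most $4C_\beta r^{-\beta}$. Given $\gamma$ and the walk up to its exit point $z$ from $B(q,r)$, the second event has probability $\omega_i(z)$. Since $\omega_i$ is harmonic on $A_0$, (F2) gives $\omega_i(z)\le C\omega_i(p)$. This proves (\ref{eq:arms}).

Next we sum along the seam. The matrix $\Delta_{i-1}^*$ arises from $\Delta_i^*$ by deleting the row and the column of $p_i$. The Schur complement formula gives
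\[
\Gamma_i(p,p)-\Gamma_{i-1}(p,p)=\frac{\Gamma_i(p,p_i)^2}{\Gamma_i(p_i,p_i)}\ge\omega_i(p)^2,
\]
because $\Gamma_i(p_i,p_i)=\omega_i(p_i)\le1$. Hence $\sum_i\omega_i(p)^2\le\Gamma_s(p,p)\le C\log M$. With $s<\sqrt M$ the Cauchy--Schwarz inequality yields
\begin{equation}
\sum_{i=1}^s\omega_i(p)\le CM^{1/4}\sqrt{\log M}. \label{eq:seam}
\end{equation}

Finally, $A_s$ consists of the seam and at most two rectangles with sides $O(\sqrt M)$. So $\rho\le C\sqrt M$, and for each integer $j$ only $O(\sqrt M)$ squares have $j\le\rho(p)<j+1$. It follows that $\sum_{p\in A_s}\rho(p)^{-\beta}\le CM^{1-\beta/2}$. Together with (\ref{eq:lambda}), (\ref{eq:arms}) and (\ref{eq:seam}) this proves the lemma. \qed
\end{pf}

\begin{pf*}{Proof of Theorem \ref{thm:main}(b).}
By Lemma \ref{lem:tail} there is a $K=O(\log M)$ such that $\max_i|\delta_i|>K$ has probability at most $M^{-2}$. By Lemma \ref{lem:worst} this event contributes $O(1)$ to the expected number of pivots. Lemmas \ref{lem:pivots} and \ref{lem:paths} then give
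\[
\sum_{i=1}^s\mathbb E\,\nu_i\le4K\sum_{i=1}^s\lambda_i+O(1)=O\bigl(M^{0.89}\log^{3/2}M\bigr).
\]
By Lemma \ref{lem:data} the gluing has expected cost $O(M^{9/10})$. The same is trivially true for boxes with $s=0$. Charge $O(M^{-1/10})$ to each site of the box. The sizes of the boxes containing a given site grow by a factor of at least $3/2$ from one to the next. Each site is therefore charged $O(1)$ in total, and the expected running time is $O(N)$.

For the second statement, consider the maximal boxes of the recursion with at most $N^{1/8}$ sites. The costs of solving them are independent, and each is $O(N^{1/4})$ by the worst-case bound. By Hoeffding's inequality their sum exceeds its mean by $N$ with probability $e^{-\Omega(\sqrt N)}$. The gluings of the larger boxes have total expected cost $O(N^{1-1/80})$. By Markov's inequality they cost more than $N$ with probability $O(N^{-1/80})$. \qed
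\end{pf*}

The result does not depend on exact real arithmetic.

\begin{cor}\label{cor:bits}
Let the offsets be independent and uniform on the multiples of $2^{-b}$ in $[-\frac12,\frac12)$, where $2\log_2N\le b=O(\log N)$. Then the algorithm finds an exact ground state in expected time $O(N)$ on a RAM with words of $O(\log N)$ bits.
\end{cor}

\begin{pf}
All numbers that occur are polynomially bounded multiples of $2^{-b}$, so each fits into $O(1)$ words. Write the offsets $d'$ as uniform real offsets $d$ rounded down. On a box with $M$ sites, $\|\Delta(d-d')\|_1\le8MN^{-2}\le\eta:=8/M$. A flow on a tree is bounded on every edge by the $\ell_1$-norm of its divergence. Hence (\ref{eq:cell}) for $d'$ and $Q_T$ implies (\ref{eq:cell}) for $d$ and $Q_T+[-\eta,\eta]^T$. We apply Lemma \ref{lem:count} to these enlarged sets.

In Lemma \ref{lem:pivots}, an enlarged prism (\ref{eq:prism}) has volume at most $(2K+2\eta)(1+4\eta)^M$, which is $O(K)$ for $K\ge1$. In Lemma \ref{lem:tail}, the threshold $K$ drops by at most $\eta\|w\|_1\le\eta\sqrt{6M}=O(1)$. The cube of integration now has side $1+2\eta$, and the factor $e^{1/8}$ becomes at most $(1+2\eta)^Me^{(1+2\eta)^2/8}=O(1)$. So both lemmas hold up to constant factors, and the rest of the proof is unchanged. \qed
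\end{pf}

\section{Concluding remarks}

We have not implemented the algorithm and make no claim about its constants. Letting $\beta$ approach $3/4$ gives the expected gluing cost $M^{7/8+o(1)}$. Any $\beta>1/2$ would suffice for Theorem \ref{thm:main}, whereas the Beurling exponent $1/2$, which holds for arbitrary paths, just fails.

The pivot rule and Lemmas \ref{lem:count} and \ref{lem:pivots} do not depend on the square lattice. Uniformity of the offsets, on the other hand, is essential for Lemma \ref{lem:count}. We do not know whether linear expected time is possible for other distributions of the offsets, or in three dimensions.

\end{document}
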